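\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cstar}{\C^\times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hT}{{\widehat{T}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\Eff}{\operatorname{Eff}}
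\newcommand{\corr}[1]{\left\langle #1\right\rangle}
\newcommand{\ccorr}[1]{\left\langle\!\!\left\langle #1
  \right\rangle\!\!\right\rangle}

\begin{document}

\title{A short proof of the toric mirror theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Givental's mirror theorem for semi-projective toric manifolds,
with no compactness or positivity assumption, by comparing the
$I$-function with the point of the Givental cone that has the same
polynomial part. One localization formula shows that the leading term
of the difference is a polynomial, and hence zero. No mirror map has
to be constructed.
\end{abstract}

\maketitle

\section{Introduction}

By a construction of Seidel \cite{Seidel}, a Hamiltonian circle action
gives rise to a unit in quantum cohomology. In equivariant theory these
units lift to the shift operators of Okounkov--Pandharipande \cite{OP},
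Braverman--Maulik--Okounkov \cite{BMO} and Maulik--Okounkov \cite{MO}.
Iritani \cite{Iritani:shift} discovered that shift operators lead to a
proof of the mirror theorem for toric manifolds. The purpose of this
paper is to give a considerably shorter route from these operators to
the same theorem.

\begin{theorem}[\cite{Givental:toric,LLY,Iritani:genmir,Brown,
Iritani:shift}; see Theorem \ref{thm:mirror} for the precise form]
\label{thm:main}
Let $X$ be a semi-projective toric manifold with a torus fixed point,
and let $u_1,\dots,u_m$ be the equivariant classes of its prime toric
divisors $D_1,\dots,D_m$. Put
\begin{equation}
\label{eq:I}
I(y,z)= z e^{\sum_{j} u_j\log y_j/z}\sum_{d\in\Eff(X)} Q^d
\prod_{j=1}^m y_j^{u_j\cdot d}\,
\frac{\prod_{c\le 0}(u_j+cz)}{\prod_{c\le u_j\cdot d}(u_j+cz)}.
\end{equation}
Then $I(y,-z)$ is a point of the equivariant Givental cone $\cL_X$.
\end{theorem}

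The argument runs as follows. Up to the sign of $z$, the cone is a graph
over the space of polynomials in $z$, so it has a point $J$ with
$J-I=O(z^{-1})$. Let $\cS_i$ be the shift operator associated with $D_i$,
and let $\theta_i$ be the derivation $Q^d\mapsto(u_i\cdot d)Q^d$.
The operator
\[
P_i=\theta_i+z^{-1}u_i-z^{-1}y_i\cS_i
\]
annihilates $I$. We do not try to show directly that it annihilates $J$.
We only use a polynomiality property of $P_iJ$ that holds at \emph{every}
point of the cone. At a fixed point outside $D_i$, the operator $P_i$ is
$\theta_i$ to leading order. It follows that the leading term of $J-I$ is
polynomial in $z$. Since it is also $O(z^{-1})$, it vanishes.

The closest earlier proof is that of \cite{Iritani:shift}, developed
further in \cite{Iritani:big}. There $I$ is identified with an integral
manifold of commuting vector fields on the cone. This uses the quantum
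connection, its unitary fundamental solution and the ruling of the cone
by tangent spaces. Its hardest step
\cite[Proposition 4.7]{Iritani:shift} solves two overdetermined systems of
differential equations, one for the mirror map and one for the position
in the ruling. Our proof needs none of these. From Gromov--Witten theory
it takes only virtual localization, the string and divisor equations,
and the degree-zero invariants. Iritani's differential equation for the
mirror map becomes a consequence (\S\ref{subsec:Seidel}).

The proofs of Givental \cite{Givental:toric}, Brown \cite{Brown} and
Coates--Corti--Iritani--Tseng \cite{CCIT} rest on a recursion for the
residues produced by multiple covers of invariant lines. The last two
also use the twisted theory of the fixed loci and quantum Riemann--Roch
\cite{Coates-Givental}. Other approaches go through moduli spaces of
quasimaps \cite{CFK,Wang} or of gauged maps \cite{Woodward}; Gonz\'alez
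\cite{Gonzalez} has recently related the latter to shift operators.
These tools do not enter here either.

Several ingredients are borrowed, although we prove them all. The
operators $\cS_i$ and Lemmas \ref{lem:effective}, \ref{lem:E} and
\ref{lem:I} come from \cite{Iritani:shift}. Proposition
\ref{prop:polynomial} is the localization calculation behind
\cite[Theorem 3.14]{Iritani:shift} (see also \cite{OP,BMO,MO}), carried
out with descendant insertions. For the trivial bundle it is Givental's
graph space argument \cite{Givental:equivariant}, which Coates
\cite{Coates} extended to descendants. Deducing uniqueness from
polynomiality is also an idea of Givental
\cite{Givental:equivariant,Givental:toric}. Finally, restriction to a
fixed point outside $D_i$ is used in \cite[Lemma 4.8]{Iritani:shift} to
compare two exact solutions of the equations $P_if=0$. What we add is the
observation that this comparison still works when one of the two series
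is a solution only modulo polynomials. This removes the existence problem
altogether.

We fix conventions in \S\ref{sec:GW}, establish the polynomiality
property in \S\ref{sec:shift}, and prove the theorem in
\S\ref{sec:mirror}.

\subsection{Notation}
Cohomology has complex coefficients.
\begin{itemize}
\item $T=(\Cstar)^m$ has standard cocharacters $e_1,\dots,e_m$, and
$\hT=T\times\Cstar$.
\item $H_T^*(\pt)=\C[\lambda]=\C[\lambda_1,\dots,\lambda_m]$ and
$H^*_\hT(\pt)=\C[\lambda,z]$.
\item $\Eff(X)\subset H_2(X,\Z)$ is the semigroup of effective curve
classes, and $d_j=u_j\cdot d$ for $d\in H_2(X,\Z)$.
\item $s_j=\log y_j$ is a formal variable. For a vector space $V$,
$V[\![Q,s]\!]$ is the space of formal series in the monomials $Q^ds^a$,
where $d\in\Eff(X)$ and $a\in\Z_{\ge0}^m$.
\item A bar denotes the substitution $z\mapsto-z$.
\end{itemize}

\section{Equivariant Gromov--Witten Theory}
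\label{sec:GW}

\subsection{Toric Manifolds}
\label{subsec:toric}
The manifold $X$ is given by a smooth fan $\Sigma$ in a lattice $\bN$.
The support $|\Sigma|$ is convex and full-dimensional, and $\Sigma$
carries a strictly convex piecewise linear function. Let $b_1,\dots,b_m$
be the primitive generators of the rays. The torus $T$ acts on $X$ by
scaling the homogeneous co-ordinates, with finitely many fixed points.
We use the following standard facts \cite{CLS}.
\begin{enumerate}
\item $X$ is quasi-projective, and there is a proper map
$(\chi_1,\dots,\chi_l)\colon X\to\C^l$ whose components are monomials in
the homogeneous co-ordinates. We fix an integral ample class $\omega$.
\item The map $d\mapsto(d_1,\dots,d_m)$ identifies $H_2(X,\Z)$ with
$\{d\in\Z^m:\sum_jd_jb_j=0\}$.
\item Let $x\in X^T$. The vectors $b_j$ with $x\in D_j$ generate the cone
of $x$ and form a basis of $\bN$. The corresponding restrictions $u_j(x)$
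are the weights of $T_xX$, and $u_j(x)=0$ if $x\notin D_j$. We have
$b_i=\sum_j(u_j(x)\cdot e_i)\,b_j$ for all $i$.
\end{enumerate}
By (2) and (3), for each $x\in X^T$,
\begin{equation}
\label{eq:coordinates}
\text{a class $d\in H_2(X,\Z)$ is determined by the $d_j$ with
$x\notin D_j$.}
\end{equation}
The same facts allow us to define, for $k\in\{0,e_1,\dots,e_m\}$, a class
\[
\nu_k(x)=\bigl(k_j-u_j(x)\cdot k\bigr)_{j=1}^m\in H_2(X,\Z).
\]
We abbreviate $\nu_{e_i}$ to $\nu_i$.

\begin{lemma}
\label{lem:effective}
The class $\nu_i(x)$ is effective. It is zero if and only if $x\in D_i$.
\end{lemma}
\begin{proof}
If $x\in D_i$, then $\nu_i(x)=0$ by (3). Suppose that $x\notin D_i$. The
$i$th co-ordinate of $\nu_i(x)$ is then $1$. Since $b_i$ is not in the
cone of $x$, we have $n:=u_j(x)\cdot e_i<0$ for some $j$. The facet of
this cone opposite to $b_j$ spans a hyperplane separating $b_i$ from
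$b_j$, so by convexity it is not in the boundary of $|\Sigma|$. It
therefore defines a compact invariant line $C$ joining $x$ to another
fixed point $x'$. Localization on $C$ gives
$u_h(x)-u_h(x')=(u_h\cdot C)\,u_j(x)$ for all $h$, whence
$\nu_i(x)=\nu_i(x')+|n|[C]$. Repeat this with $x'$. As $\omega\cdot\nu_i$
decreases at each step and $X^T$ is finite, we end at a point of $D_i$.
\end{proof}

\subsection{Gromov--Witten Invariants and the Givental Cone}
Set
\[
\cH_+=H_T^*(X)[z][\![Q,s]\!]\quad\subset\quad
\cH=\bigl(H_T^*(X)\otimes_{\C[\lambda]}\C(\lambda,z)\bigr)[\![Q,s]\!].
\]
By the localization theorem, an element $f\in\cH$ is the same as a
collection of restrictions $f_x\in\C(\lambda,z)[\![Q,s]\!]$, $x\in X^T$.
The Poincar\'e pairing is $(f,g)=\sum_xf_xg_x/e_T(T_xX)$, and the class
$[x]\in H_T^*(X)$ of a fixed point satisfies $(f,[x])=f_x$.

Let $X_{0,n,d}$ be the moduli stack of $n$-pointed genus-zero stable maps
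of degree $d$, and write $\corr{a_1(\psi),\dots,a_n(\psi)}_{0,n,d}$ for
the equivariant descendant invariants. The virtual localization formula
\cite{GP}, which serves as the definition in the non-compact case, reads
\[
\int_{[X_{0,n,d}]_\vir}\alpha
=\sum_F\int_{[F]_\vir}\frac{\alpha|_F}{e(N_F^\vir)}.
\]
Here $F$ runs over the fixed components. The class $[F]_\vir$ and the
bundle $N^\vir_F$ come from the fixed and moving parts of the virtual
tangent space, which at a map $f$ from a pointed curve $C$ is
$\chi(C,f^*TX)+\operatorname{Def}(C)-\operatorname{aut}(C)$.

Let $\bt=\bt(z)\in\cH_+$ vanish at $Q=s=0$. Omitting unstable terms, put
\[
\ccorr{a_1,\dots,a_r}=\sum_{n\ge0}\sum_{d\in\Eff(X)}\frac{Q^d}{n!}
\corr{a_1,\dots,a_r,\bt(-\psi),\dots,\bt(-\psi)}_{0,r+n,d}.
\]
Define $J=J_\bt\in\cH$, and its derivative $\partial_wJ\in\cH$ in a
direction $w\in\cH_+$, by
\begin{align}
\label{eq:J}
(J,\phi)&=(z+\bt(z),\phi)+\ccorr{\frac{\phi}{z-\psi}},\\
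\label{eq:dJ}
(\partial_wJ,\phi)&=(w(z),\phi)+\ccorr{\frac{\phi}{z-\psi},w(-\psi)}
\end{align}
for $\phi\in H_T^*(X)$. On a fixed component, $\psi$ is a linear form in
$\lambda$ plus a nilpotent class. The coefficients of these brackets are
therefore rational functions of $(\lambda,z)$ which vanish at $z=\infty$.

\begin{definition}[\cite{Givental:symplectic}]
The \emph{Givental cone} $\cL_X$ is the set of the series $J_\bt(-z)$,
for all $\bt$ as above.
\end{definition}

We have $X_{0,n+1,0}=X\times\overline M_{0,n+1}$ and
$\int_{\overline M_{0,n+1}}\psi_1^{n-2}=1$. Hence, for $\tau$ independent
of $z$,
\begin{equation}
\label{eq:degree_zero}
\bt|_{Q=0}=\tau\quad\Longrightarrow\quad J|_{Q=0}=ze^{\tau/z}.
\end{equation}

\subsection{String and Divisor Equations}
Let $u\in\{1,u_1,\dots,u_m\}$. Let $\theta_u$ be the derivation
$Q^d\mapsto(u\cdot d)Q^d$, where $u\cdot d=0$ for $u=1$. The string and
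divisor equations (see \cite{Pandharipande}) state that, if $d\neq0$ or
$n\ge3$,
\[
\corr{u,a_1,\dots,a_n}_{0,n+1,d}
=(u\cdot d)\corr{a_1,\dots,a_n}_{0,n,d}
+\sum_{h=1}^n\corr{a_1,\dots,ua_h^\flat,\dots,a_n}_{0,n,d},
\]
where $a^\flat(\psi)=(a(\psi)-a(0))/\psi$. They have the following
well-known reformulation.

\begin{lemma}
\label{lem:divisor}
We have $(\theta_u+z^{-1}u)J=\partial_wJ$ for some $w\in\cH_+$.
\end{lemma}
\begin{proof}
Take $w=u+u\bt^\flat+\theta_u\bt$. The operation $\flat$ multiplies
$\phi/(z-\psi)$ by $z^{-1}$ and sends $\bt(-\psi)$ to
$-\bt^\flat(-\psi)$. The above equations and the chain rule thus give
\[
\ccorr{\frac{\phi}{z-\psi},w(-\psi)}
=\theta_u\ccorr{\frac{\phi}{z-\psi}}
+\frac1z\ccorr{\frac{u\phi}{z-\psi}}+\frac1z(u\bt(0),\phi).
\]
The last summand is the exceptional term
$\corr{\phi/(z-\psi),u,\bt(-\psi)}_{0,3,0}$. Add $(w,\phi)$ to both sides
and note that $w+z^{-1}u\bt(0)=(\theta_u+z^{-1}u)(z+\bt)$.
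\end{proof}

\section{Shift Operator}
\label{sec:shift}
Throughout this section $k$ is one of the cocharacters
$0,e_1,\dots,e_m$.

\subsection{Shift Operator on the Givental Space}
For $n\in\Z$, put
\[
\gamma_n(a)=\frac{\prod_{c\le0}(a+cz)}{\prod_{c\le n}(a+cz)}.
\]
After cancellation this is a rational function of $(a,z)$ which is
regular along $a=0$. It satisfies $\gamma_n(0)=0$ for $n<0$, and
\begin{equation}
\label{eq:gamma}
\gamma_n(a)\gamma_{n'}(a+nz)=\gamma_{n+n'}(a),\qquad
\gamma_{n-1}(a)=(a+nz)\gamma_n(a).
\end{equation}

\begin{definition}[{\cite[Definition 3.13]{Iritani:shift}}]
The \emph{shift operator} $\cS_k\colon\cH\to\cH$ is given by
\begin{equation}
\label{eq:shift}
(\cS_kf)_x=\Delta_k(x)\,f_x(\lambda-kz,z),\qquad
\Delta_k(x)=Q^{\nu_k(x)}\prod_{j=1}^m\gamma_{-u_j(x)\cdot k}(u_j(x)).
\end{equation}
This makes sense by Lemma \ref{lem:effective}. The operator $\cS_0$ is
the identity, and we write $\cS_i$ for $\cS_{e_i}$.
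\end{definition}

\subsection{The Seidel Space}
Let $E$ be the quotient of $X\times(\C^2\setminus\{0\})$ by the action
$c\cdot(p,v_1,v_2)=(k(c)p,c^{-1}v_1,c^{-1}v_2)$ of $c\in\Cstar$. It is an
$X$-bundle over $\PP^1$, on which $(g,q)\in\hT$ acts by
$[p,v_1,v_2]\mapsto[gp,q^{-1}v_1,v_2]$. Let $X_0$ and $X_\infty$ be the
fibers over $0=[1,0]$ and $\infty=[0,1]$. Their normal bundles are
trivial, with weights $z$ and $-z$. The torus $\hT$ acts on them through
the surjections $\hT\to T$ given by
\[
(g,q)\mapsto g\,k(q)^{-1}\quad\text{on }X_0,\qquad\qquad
(g,q)\mapsto g\quad\text{on }X_\infty.
\]

The projection $X\times(\C^2\setminus\{0\})\to X$ is equivariant for
$(g,q,c)\mapsto g\,k(c)$. It therefore induces a pull-back
$H_T^*(X)\to H_\hT^*(E)$, which we denote by $\alpha\mapsto\hat\alpha$.
The restrictions of $\hat\alpha$ to $X_0$ and $X_\infty$ are the
pull-backs of $\alpha$ along the two surjections. Thus the
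Gromov--Witten invariants of $X_\infty$ with insertions $\hat\alpha$ are
those of $X$ with insertions $\alpha$. The same holds for $X_0$ after
the substitution $\lambda\mapsto\lambda-kz$.

Each $p\in X^T$ gives a section $\sigma_p=\{p\}\times\PP^1$ of $E$. We
write $N_p$ for its normal bundle, and regard $H_2(X,\Z)$ as the kernel
of $H_2(E,\Z)\to H_2(\PP^1,\Z)$.

\begin{lemma}
\label{lem:E}
\textup{(a)} $E$ is quasi-projective, and the evaluation maps
$E_{0,n,\beta}\to E$ are proper.

\textup{(b)} The class $\sigma=[\sigma_p]-\nu_k(p)\in H_2(E,\Z)$ does not
depend on $p$.

\textup{(c)} We have
$Q^{\nu_k(p)}/e_\hT(\chi(\sigma_p,N_p))=\Delta_k(p)/e_T(T_pX)$.
\end{lemma}
\begin{proof}
(a) A $T$-linearized ample line bundle on $X$ induces a line bundle on
$E$ which is ample over $\PP^1$, so $E$ is quasi-projective. The
monomials of \S\ref{subsec:toric} satisfy
$\chi_h(k(c)p)=c^{a_h}\chi_h(p)$ with $a_h\ge0$. Hence the functions
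$\chi_hv_1^{a_h}$ and $\chi_hv_2^{a_h}$ define a morphism $E\to\C^{2l}$.
It is proper, because $E\to\PP^1\times\C^{2l}$ is proper over each of the
charts $v_1=1$ and $v_2=1$. Every stable map lies in one of its fibers.
So $E_{0,n,\beta}$ is proper over $\C^{2l}$, and therefore over $E$.

(b) The class $\hat u_j$ restricts to $u_j(p)$ and
$u_j(p)-(u_j(p)\cdot k)z$ at the points of $\sigma_p$ over $\infty$ and
$0$. Hence $\hat u_j\cdot\sigma_p=-u_j(p)\cdot k$. It follows that
$[\sigma_p]-[\sigma_{p'}]\in H_2(X,\Z)$ has the same co-ordinates as
$\nu_k(p)-\nu_k(p')$.

(c) For each weight $a$ of $T_pX$, the bundle $N_p$ has a summand
$\cO(n)$ with $n=-a\cdot k$, whose weights at $\infty$ and $0$ are $a$
and $a+nz$. If $n\ge0$, then $H^0$ has the weights $a,a+z,\dots,a+nz$ and
$H^1=0$. If $n<0$, then $H^0=0$ and $H^1$ has the weights $a+cz$ with
$n<c<0$. In both cases the inverse Euler class of $H^0-H^1$ is
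$\gamma_n(a)/a$.
\end{proof}

\subsection{Polynomiality}
The next proposition is the geometric input of the proof.

\begin{proposition}
\label{prop:polynomial}
Let $J=J_\bt$ for an arbitrary $\bt$. For all $w\in\cH_+$ and $x\in X^T$,
\[
\bigl(\cS_k\,\partial_wJ,\ \overline{\partial_{[x]}J}\bigr)
\in\C[\lambda,z][\![Q,s]\!].
\]
\end{proposition}
\begin{proof}
For $a=\sum_ra_rz^r\in\cH_+$, write
$a^{(h)}=\sum_r\ev_h^*(\hat a_r)(-\psi_h)^r$. By Lemma \ref{lem:E}(a),
\begin{equation}
\label{eq:W}
W=\sum_{n\ge0}\sum_{d\in\Eff(X)}\frac{Q^d}{n!}\,
\ev_{2*}\Bigl(\ev_1^*[X_0]\;w^{(1)}\,\bt^{(3)}\cdots\bt^{(n+2)}
\cap[E_{0,n+2,\sigma+d}]_\vir\Bigr)\Big|_{X_\infty}
\end{equation}
is defined in non-localized $\hT$-equivariant cohomology. That is,
$W\in\cH_+$. We show that the pairing in the statement equals $W_x$.

To compute $W_x$, insert the class of the point $x\in X_\infty\subset E$
at the second marking and apply virtual localization. This class
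restricts to $-z[x]$ on $X_\infty$ and to $0$ on $X_0$. The class $[X_0]$
restricts to $z$ on $X_0$ and to $0$ on $X_\infty$. So only those fixed
maps contribute whose first marking is over $0$ and whose second marking
is over $\infty$.

Such a map has degree one over $\PP^1$. It is therefore a union
$C_0\cup\sigma_p\cup C_\infty$ for some $p\in X^T$. Either $C_0$ is a
$T$-fixed stable map to $X_0$, attached to $\sigma_p$ at an additional
marking sent to $p$, or $C_0$ is just the first marking, lying on
$\sigma_p$. The same holds for $C_\infty$ and the second marking. The
fixed components are the products of the corresponding loci for $C_0$ and
$C_\infty$. By Lemma \ref{lem:E}(b), $d=[C_0]+\nu_k(p)+[C_\infty]$.

Let $\xi$ be the character of weight $z$. The normalization sequence
writes the virtual tangent space as
\[
\bigl(\cT_0-T_pX_0+L_0^{-1}\otimes\xi\bigr)
+\bigl(\chi(\sigma_p,N_p)+\xi+\xi^{-1}\bigr)
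+\bigl(\cT_\infty-T_pX_\infty+L_\infty^{-1}\otimes\xi^{-1}\bigr).
\]
Here $\cT_0$ and $\cT_\infty$ are the virtual tangent spaces of $C_0$ and
$C_\infty$ as stable maps to the fibers. The lines $L_0$ and $L_\infty$
are their cotangent lines at the nodes, and the terms containing them
smooth the nodes. The term $\xi+\xi^{-1}$ is $H^0(T\PP^1)$ modulo the
infinitesimal automorphisms of $(\PP^1,0,\infty)$. The first or last
bracket is absent when $C_0$ or $C_\infty$ is a point. Only $\cT_0$ and
$\cT_\infty$ have fixed parts, so the virtual class of each fixed
component is a product as well.

Distributing the last $n$ markings between the two ends turns $1/n!$ into
$1/(n_0!\,n_\infty!)$. For a given $p$, the sum of all contributions is
thus a product of three factors, one for each bracket. The first is
\[
z\left(w(z)_p+\ccorr{\frac{[p]}{z-\psi},w(-\psi)}\right)
\bigg|_{\lambda\mapsto\lambda-kz}
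=z\,(\partial_wJ)_p(\lambda-kz,z).
\]
The insertion $[p]$ places the node at $p$ and accounts for $-T_pX_0$.
The term $w(z)_p$ comes from the case where $C_0$ is a point, in which
$\psi_1=-z$. The second factor is $\Delta_k(p)/(-z^2e_T(T_pX))$, by Lemma
\ref{lem:E}(c). The third is computed like the first, and equals
$-z\,(\partial_{[x]}J)_p(\lambda,-z)$. Hence
\[
W_x=\sum_{p\in X^T}
\frac{\Delta_k(p)\,(\partial_wJ)_p(\lambda-kz,z)\,
(\partial_{[x]}J)_p(\lambda,-z)}{e_T(T_pX)}
=\bigl(\cS_k\,\partial_wJ,\ \overline{\partial_{[x]}J}\bigr).
\qedhere
\]
\end{proof}

\section{Toric Mirror Theorem}
\label{sec:mirror}

\subsection{Mirror Theorem}
The denominators in \eqref{eq:I} are, after cancellation, products of
factors $u_j+cz$ with $c>0$. Each coefficient of $I\in\cH$ therefore
expands at $z=\infty$ as an element of $H_T^*(X)(\!(z^{-1})\!)$. Let
$[I]_+\in\cH_+$ be the part with non-negative powers of $z$. Since
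$I|_{Q=0}=ze^{\sum_js_ju_j/z}$, the series $[I]_+-z$ equals
$\sum_js_ju_j$ at $Q=0$. In particular it vanishes at $Q=s=0$.
Theorem \ref{thm:main} is the following statement.

\begin{theorem}
\label{thm:mirror}
We have $I=J_\bt$, where $\bt=[I]_+-z$.
\end{theorem}

\subsection{Proof}
Write $\theta_i=\theta_{u_i}$ and
$P_i=\theta_i+z^{-1}u_i-z^{-1}y_i\cS_i$.

\begin{lemma}
\label{lem:I}
We have $P_iI=0$ for $i=1,\dots,m$.
\end{lemma}
\begin{proof}
Fix $x\in X^T$. Then $I_x=z\sum_dA_d$, where
\[
A_d=Q^d\prod_{j=1}^my_j^{u_j(x)/z+d_j}\gamma_{d_j}(u_j(x)).
\]
We may let $d$ range over all of $H_2(X,\Z)$. Indeed, $A_d\neq0$ forces
$d_j\ge0$ whenever $x\notin D_j$, and then
$d=\sum_{j:\,x\notin D_j}d_j\nu_j(x)$ is effective by
\eqref{eq:coordinates} and Lemma \ref{lem:effective}.

Put $d'=d+\nu_i(x)$, so that $d_j-u_j(x)\cdot e_i=d'_j-\delta_{ij}$.
The two identities \eqref{eq:gamma} give
\[
y_i\,\Delta_{e_i}(x)\,A_d(\lambda-e_iz,z)
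=Q^{d'}\prod_{j=1}^my_j^{u_j(x)/z+d'_j}\gamma_{d'_j-\delta_{ij}}(u_j(x))
=(u_i(x)+d'_iz)A_{d'}.
\]
Summing over $d$, we obtain $y_i\cS_iI=(u_i+z\theta_i)I$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
Let $J=J_\bt$ and $G=J-I$. By the choice of $\bt$, every coefficient of
every $G_x$ is a rational function vanishing at $z=\infty$. By
\eqref{eq:degree_zero}, $G|_{Q=0}=0$.

Lemma \ref{lem:divisor} provides $w,w'\in\cH_+$ with
$(\theta_i+z^{-1}u_i)J=\partial_wJ$ and $z^{-1}J=\partial_{w'}J$. By
Lemma \ref{lem:I},
\[
P_iG=P_iJ=\partial_wJ-y_i\,\cS_i\,\partial_{w'}J.
\]
Proposition \ref{prop:polynomial}, for $k=0$ and $k=e_i$, now shows that
\begin{equation}
\label{eq:key}
\bigl(P_iG,\ \overline{\partial_{[x]}J}\bigr)\in\C[\lambda,z][\![Q,s]\!]
\qquad\text{for all $i$ and all $x\in X^T$.}
\end{equation}

Suppose that $G\neq0$. Define the order of $Q^ds^a$ to be
$\omega\cdot d+a_1+\dots+a_m$, and take a monomial $Q^ds^a$ of least
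order occurring in $G$. Choose $x\in X^T$ such that its coefficient
$g\in\C(\lambda,z)$ in $G_x$ is non-zero. Since $d\neq0$, by
\eqref{eq:coordinates} there is an index $i$ with $x\notin D_i$ and
$d_i\neq0$.

The operator $P_i$ does not lower the order, and
$\overline{\partial_{[x]}J}$ is $[x]$ plus terms of positive order. So
$Q^ds^a$ has the same coefficient in \eqref{eq:key} as in
\[
(P_iG)_x=\theta_iG_x-z^{-1}y_i\,\Delta_{e_i}(x)\,G_x(\lambda-e_iz,z),
\]
where we used $u_i(x)=0$. The second term does not contribute, because
$\Delta_{e_i}(x)$ contains the factor $Q^{\nu_i(x)}$, which has positive
order by Lemma \ref{lem:effective}. The coefficient is therefore $d_ig$.
By \eqref{eq:key}, $g$ is a polynomial. It vanishes at $z=\infty$, so
$g=0$, a contradiction.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. The rest of the
paper is illustration and application.

\subsection{Example}
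Let $X=\PP^{m-1}$ with $m\ge2$, and set $y=(1,\dots,1)$. Then
$I=z+O(z^{-1})$, so $\bt=0$. At the unique fixed point $x$ outside $D_i$
we have $u_j(x)=\lambda_j-\lambda_i$, and $\nu_i(x)$ is the class of a
line. If we write $J_x=\sum_dJ_dQ^d$, the equation $(P_iJ)_x=0$ reads
\[
d\,J_d(\lambda,z)-
\frac{J_{d-1}(\lambda-e_iz,z)}{z\prod_{j\neq i}(\lambda_j-\lambda_i+z)}=0.
\]
Our proof amounts to showing, by induction on $d$, that the left-hand
side is a polynomial which vanishes at $z=\infty$.

\subsection{Relation to the Seidel Elements}
\label{subsec:Seidel}
We finish by recovering the characterizations of the $I$-function and of
the mirror map in \cite[Theorems 1.2 and 1.3]{Iritani:shift}. The
definition of the mirror map requires some standard theory
\cite{Givental:elliptic,Givental:symplectic}, which has not been used so
far.

For $\bt=\tau$ independent of $z$, let $M(\tau)$ be the
$\C(\lambda,z)[\![Q,s]\!]$-linear operator on $\cH$ sending
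$\alpha\in H_T^*(X)$ to $\partial_\alpha J_\tau$. It satisfies
$z\partial_\alpha M=M\circ(\alpha\star_\tau)$, where $\star_\tau$ is the
big quantum product, and $(M\alpha,\overline{M\beta})=(\alpha,\beta)$ for
$\alpha,\beta\in H_T^*(X)$. Every $J_\bt$ is uniquely of the form
$zM(\tau)\Upsilon$, where $\Upsilon\in\cH_+$ and $(\tau,\Upsilon)=(0,1)$
at $Q=s=0$. By Theorem \ref{thm:mirror} we can thus write
$I=zM(\tau(y))\Upsilon$, and $\tau(y)$ is called the \emph{mirror map}.

Set $\bS_i(\tau)=M(\tau)^{-1}\cS_iM(\tau)$. By the proof of Proposition
\ref{prop:polynomial}, this operator sends $w\in H^*_T(X)$ to the class
\eqref{eq:W} for $k=e_i$ and $\bt=\tau$. So it preserves $\cH_+$, and it
is the operator of \cite[Definition 3.9]{Iritani:shift}. The
\emph{Seidel element} is $S_i(\tau)=\bS_i(\tau)1|_{z=0}$. We write
$y^d=\prod_jy_j^{d_j}$.

\begin{corollary}[Iritani]
\textup{(a)} $I$ is the only series
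$ze^{\sum_js_ju_j/z}(1+\sum_{d\neq0}I_dQ^dy^d)$ that satisfies
$z\,\partial I/\partial y_i=\cS_iI$ for all $i$.

\textup{(b)} $\tau(y)$ is the only series
$\sum_js_ju_j+\sum_{d\neq0}\tau_dQ^dy^d$, with $\tau_d\in H_T^*(X)$, that
satisfies $\partial\tau/\partial y_i=S_i(\tau)$ for all $i$.
\end{corollary}
\begin{proof}
(a) For series of this shape the equations say $P_iI=0$, so $I$ is a
solution by Lemma \ref{lem:I}. If the difference $G$ of two solutions
were non-zero, the last paragraph of the proof of Theorem
\ref{thm:mirror} would exhibit a non-zero coefficient $d_ig$ of
$(P_iG)_x=0$.

(b) The divisor equation shows that $\tau(y)$ has the stated shape.
Differentiating $M\bS_i=\cS_iM$ in a direction $\alpha\in H_T^*(X)$ gives
$[\bS_i,\alpha\star_\tau]=z\partial_\alpha\bS_i$. Hence $\bS_i$ acts on
$\cH_+/z\cH_+$ as $S_i(\tau)\star_\tau$. The equation in (a) becomes
\[
\frac{\partial\tau}{\partial y_i}\star_\tau\Upsilon
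+z\frac{\partial\Upsilon}{\partial y_i}=\bS_i(\tau)\Upsilon.
\]
Setting $z=0$ and cancelling the invertible element $\Upsilon|_{z=0}$, we
obtain $\partial\tau/\partial y_i=S_i(\tau)$.

For uniqueness, let $x\notin D_i$. As $M(\tau)=e^{\tau/z}$ in degree zero
and $\nu_i(x)\neq0$, the degree-zero part of $S_i(\tau)_x$ vanishes
identically in $\tau$. Suppose that two solutions have
$\tau_d\neq\tau'_d$, with $\omega\cdot d$ minimal. Comparing coefficients
of $Q^d$ gives $d_i(\tau_d-\tau'_d)_x=0$ whenever $x\notin D_i$. By
\eqref{eq:coordinates} this forces $\tau_d=\tau_d'$, a contradiction.
\end{proof}

\end{document}
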